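\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand\Aut{\operatorname{Aut}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\Stab{\operatorname{Stab}}
\newcommand\dis{\operatorname{dis}}
\newcommand\erg{\operatorname{erg}}
\newcommand\prox{\operatorname{prox}}
\newcommand\KL{\operatorname{KL}}
\newcommand\E{\mathbb E}
\newcommand\T{\mathbb T}
\newcommand\Z{\mathbb Z}
\newcommand\bg{\mathbf g}
\newcommand\cI{\mathcal I}

\begin{document}
\title{Ergodicity and Proximality of Generic Stationary Actions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider a random walk with finite first moment on a finitely generated group $G$, and the space of its stationary actions, with the weak topology.

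We show that a generic stationary action is ergodic when $G$ has infinitely many ends, is a non-elementary cubulated hyperbolic group, or is a nonabelian limit group. For these groups this answers a question of Bowen, Hartman and Tamuz.

When $G$ is a nonabelian free group or a closed orientable hyperbolic surface group, we show that a generic stationary action is a factor of the Poisson boundary. In particular every stationary action, even a measure preserving one, is a limit of boundaries.

Both statements also hold inside each intermediate level set of the Furstenberg entropy. We give examples in which the first holds and the second fails.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper asks what a typical stationary action looks like. We first recall the answer for measure preserving actions, and then what is known for stationary ones.

\subsection{Genericity}

Halmos~\cite{Hal} proved that a generic measure preserving transformation is weakly mixing. For a countable group $G$ there is a dichotomy, which comes from the work of Glasner and Weiss~\cite{GW} (see~\cite{GTW}): a generic measure preserving action is ergodic if and only if $G$ does not have property (T).

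Density of ergodic objects has since been established in other settings, mostly for groups close to free groups. Bowen~\cite{BoIRS} proved it for infinite index invariant random subgroups of free groups. For traces it was proved by Orovitz, Slutsky and Vigdorovich~\cite{OSV} for free groups, studied by Ioana, Spaas and Vigdorovich~\cite{ISV} for free products, and proved by Gao, Ioana and Vigdorovich~\cite{GIV} for surface groups.

\subsection{Stationarity}

Let $\mu$ be a \emph{generating} probability measure on $G$, so that every element is a product of elements of its support. An action on a probability space $(X,\nu)$ is \emph{stationary} if $\sum_g\mu(g)g\nu=\nu$. The two basic examples are the measure preserving actions and the \emph{boundaries}, also called \emph{proximal} actions, which are the factors of the Poisson boundary $\Pi(G,\mu)$. Each stationary action $a$ has a Furstenberg entropy~\cite{Fu}, denoted $h(a)$, which lies between $0$ and the entropy $h_{\max}$ of $\Pi(G,\mu)$.

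Bowen, Hartman and Tamuz~\cite{BHT} introduced the space $A_\mu(G,X,\nu)$ of stationary actions on a standard nonatomic probability space, and asked whether a generic element is ergodic. This space has two topologies. The \emph{very weak} one does not require the Radon--Nikodym derivatives to converge in norm. There they gave a full answer when $\mu$ has finite entropy: on every group, a generic action is an ergodic extension of the Poisson boundary.

The \emph{weak} topology comes from the Polish group $\Aut^*(X,\nu)$ of nonsingular transformations. There the results of~\cite{BHT} are negative. Ergodic actions are nowhere dense if $G$ has property (T), and they fail to be dense for some other groups too. To our knowledge, no pair $(G,\mu)$ with nontrivial Poisson boundary was known for which they are dense.

One reason is that Furstenberg entropy is continuous in the weak topology. Density of the ergodic actions therefore forces their entropies to be dense in $[0,h_{\max}]$, and already this is a substantial problem. Bowen~\cite{Bo} realized all these values for the simple random walk on a free group, using invariant random subgroups. His method was developed in~\cite{HY,RY,BZ,BO}, and Tamuz and Zheng~\cite{TZ} studied the values taken by boundaries. Burton, Lupini and Tamuz~\cite{BLT} proposed approaching the problem through the convex structure on the set of all stationary actions. The constructions just cited give particular families of actions, whereas a density theorem has to approximate an arbitrary one.

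\subsection{Main results}

Throughout, $G$ is finitely generated, $\mu$ is a generating measure with finite first moment, and $A_\mu(G,X,\nu)$ carries the weak topology. A property is \emph{generic} if it holds on a dense $G_\delta$ set.

\subsubsection{Ergodicity}

A group is \emph{cubulated} if it acts properly and cocompactly on a CAT(0) cube complex. Fundamental groups of closed hyperbolic $3$-manifolds are examples~\cite{BW}.

\begin{thm}[Generic ergodicity]\label{thm:A}
Let $G$ be a group with infinitely many ends, a non-elementary cubulated hyperbolic group, or a nonabelian limit group. Then a generic action in $A_\mu(G,X,\nu)$ is ergodic and essentially free. For each $0<h_0<h_{\max}$, the same holds in the closed subspace of actions with entropy $h_0$.
\end{thm}

The proof applies to every group that carries a structure we call a \emph{hinge} (\S\ref{sec:bend}).

\subsubsection{Proximality}

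By a \emph{surface group} we mean the fundamental group of a closed orientable surface of genus at least two.

\begin{thm}[Generic proximality]\label{thm:B}
Let $G$ be a nonabelian free group or a surface group. Then a generic action in $A_\mu(G,X,\nu)$ is an essentially free factor of the Poisson boundary. For each $0<h_0<h_{\max}$, the same holds in the closed subspace of actions with entropy $h_0$.
\end{thm}

So for these groups the factors of the single action $\Pi(G,\mu)$ are residual among all stationary actions. This is the opposite extreme from Margulis' factor theorem~\cite{Ma}, by which the action of an irreducible higher rank lattice on the flag variety has only finitely many factors.

The two theorems sharpen the weak* density results of~\cite{BHT} by adding control of the entropy.

\begin{cor}\label{cor:entropy}
Let $G$ be as in Theorem~\ref{thm:A} (respectively, Theorem~\ref{thm:B}), and let $W$ be a finite set. Every stationary measure $\lambda$ on $W^G$ is a weak* limit of ergodic (respectively, proximal) stationary measures whose entropies converge to that of $\lambda$. Every number in $[0,h_{\max}]$ is the entropy of an ergodic (respectively, proximal) action.
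\end{cor}

For finitely supported $\mu$, let $\mathcal H$ be the compact space of positive harmonic functions on $G$ with $f(1)=1$. The group acts by $(gf)(x)=f(g^{-1}x)/f(g^{-1})$. A probability measure $\kappa$ on $\mathcal H$ is \emph{conformal} if $\frac{dg\kappa}{d\kappa}(f)=f(g)$ for all $g$.

\begin{cor}\label{cor:poulsen}
If $G$ is as in Theorem~\ref{thm:A} and $\mu$ is finitely supported, then the conformal measures form a Poulsen simplex.
\end{cor}

\subsubsection{Obstructions}

We do not characterize the groups for which these theorems hold. The next proposition shows that hyperbolicity cannot be dropped from the cubulated case of Theorem~\ref{thm:A}, and that Theorem~\ref{thm:B} does not hold for all free products.

\begin{prop}\label{prop:obstructions}
\begin{enumerate}
\item If $G=G_1\times G_2$ with both factors nonamenable, and $\mu=\mu_1\times\mu_2$, then the ergodic actions are not dense.
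\item If $G$ contains an infinite property (T) group $\Gamma$ with no proper finite index subgroups, then the boundaries are not dense.
\end{enumerate}
\end{prop}

Such groups $\Gamma$ exist~\cite{CR}. For $G=\Gamma*\Z$, a generic action is thus ergodic although the boundaries are not dense.

\section{Definitions and preliminaries}

We fix a word length $|\cdot|$ on $G$. The sequence $\bg=(g_1,g_2,\ldots)$ is i.i.d.\ with law $\mu$, and $w_n=g_1\cdots g_n$. We write $\|\cdot\|$ for the total variation distance and $\KL(\cdot\|\cdot)$ for relative entropy. A general reference is~\cite{Fur}.

\subsection{Nonsingular transformations}

For $S\in\Aut^*(X,\nu)$ put
$$\sigma(S,x)=\log\frac{dS\nu}{d\nu}(Sx),\qquad \dis(S)=\|\sigma(S,\cdot)\|_\infty .$$
The \emph{distortion} $\dis$ is subadditive, and $\dis(S^{-1})=\dis(S)$.

A sequence $S_n$ converges \emph{very weakly} to $S$ if $\nu(A\cap S_nB)\to\nu(A\cap SB)$ for all measurable $A,B$. It converges \emph{weakly} if in addition $\|S_n\nu-S\nu\|\to0$; equivalently, if the Koopman operators on $L^2(\nu)$ converge weakly~\cite[\S6.1]{BHT}. In that case $\sigma(S_n,\cdot)\to\sigma(S,\cdot)$ and $f\circ S_n\to f\circ S$ in measure, for every measurable $f$. The weak topology is a Polish group topology. The space $A^*(G,X,\nu)=\Hom(G,\Aut^*(X,\nu))$ has the topology of pointwise convergence, and $A_\mu(G,X,\nu)$ is closed in it.

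\subsection{Stationary actions}

For a nonsingular $G$-space $(Z,m)$ let
$$\chi_Z(z)=\sum_g\mu(g)\sigma(g,z).$$
We write $\chi_a$ when the action is called $a$. The \emph{Furstenberg entropy} of a stationary space $(Z,\lambda)$ is
$$h(Z,\lambda)=\sum_g\mu(g)\KL(g\lambda\|\lambda)=\int\chi_Z\,d\lambda .$$
It does not increase under factor maps. Let $Pf(z)=\sum_g\mu(g)f(gz)$. We use three standard facts:
\begin{itemize}
\item the $P$-invariant functions in $L^2(\lambda)$ are $G$-invariant;
\item a stationary measure $\lambda'\ll\lambda$ has $G$-invariant density;
\item $(Z,\lambda)$ is a boundary if and only if, for each measurable $A$, the martingale $w_n\lambda(A)$ almost surely tends to $0$ or $1$.
\end{itemize}

Replacing $\mu$ by $\sum_{k\ge0}2^{-k-1}\mu^{*k}$ preserves finiteness of the first moment. It does not change the stationary actions, their entropies, or which of them are boundaries. So we may and do assume that $\mu$ has full support and that $g\mu\le e^{C_0|g|}\mu$ for a constant $C_0$. Then
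\begin{equation}\label{eq:dis}
\dis(g)\le C_0|g|
\end{equation}
with respect to any measure of the form $\mu*m$, and in particular in any stationary action. By dominated convergence, $h$ is continuous on $A_\mu(G,X,\nu)$, as observed in~\cite{BHT}.

\section{A criterion for genericity}

In this section we reduce the main theorems to the construction of stationary measures with prescribed local statistics and an upper bound on their entropy.

\subsection{$G_\delta$ subsets}

For a measurable subset $A$ of a stationary space $(Z,\lambda)$ define two \emph{defects},
$$\erg(A)=\inf_N\operatorname{Var}\Big(\frac1N\sum_{k<N}P^k1_A\Big),\qquad
\prox(A)=\inf_n\E\big[w_n\lambda(A)(1-w_n\lambda(A))\big].$$
By the mean ergodic theorem, $\erg(A)$ is the variance of the projection of $1_A$ to the invariant functions, and so
\begin{equation}\label{eq:erg}
\erg(A)=\lim_N\frac1N\sum_{k<N}\langle1_A,P^k1_A\rangle-\lambda(A)^2 .
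\end{equation}
By concavity, $\prox(A)=\E[p(1-p)]$ with $p=\lim_n w_n\lambda(A)$. Hence the space is ergodic if and only if $\erg$ vanishes identically, and it is a boundary if and only if $\prox$ does.

Both defects are $4$-Lipschitz in $A$ for the metric $\lambda(A\triangle A')$, and are unchanged when $A$ is pulled back to an extension. For fixed $A\subset X$ they are infima of continuous functions on $A_\mu(G,X,\nu)$. So the ergodic actions and the boundaries form $G_\delta$ sets. So do the essentially free actions, because the measure of the fixed set of $g$ is the infimum of $\sum_i\nu(A_i\cap gA_i)$ over finite partitions $\{A_i\}$.

\subsection{Models}

\begin{lem}\label{lem:upgrade}
Let $a_n,a\in A_\mu(G,X,\nu)$. If $a_n\to a$ very weakly and $\limsup_n h(a_n)\le h(a)$, then $a_n\to a$ weakly.
\end{lem}

\begin{proof}
Fix $g$. Let $r$ be the density of $a(g)^{-1}\nu$, and put $h_g(a)=-\int\log r\,d\nu\ge0$, so that $h=\sum_g\mu(g)h_g$. Define $r_n$ in the same way. By~\eqref{eq:dis} these functions take values in a fixed compact subset of $(0,\infty)$, and $r_n\to r$ weakly in $L^2$. Strict convexity of $-\log$ gives $c_g>0$ with
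$$h_g(a_n)\ge h_g(a)-\int\frac{r_n-r}{r}\,d\nu+c_g\|r_n-r\|_2^2 .$$
The integral tends to zero. If, for some $g$, the last term stayed away from zero along a subsequence, then Fatou's lemma would give $\liminf h(a_n)>h(a)$ along it. So $r_n\to r$ in norm for every $g$.
\end{proof}

A \emph{test} consists of a measurable map $\alpha$ from $X$ to a finite set $W$, a finite set $1\in F\subset G$, and $\epsilon>0$. A \emph{model} of $a\in A_\mu(G,X,\nu)$ for this test is a stationary space $(Z,\lambda)$ with a map $\beta\colon Z\to W$ such that
\begin{itemize}
\item the laws of $(\beta(gz))_{g\in F}$ and $(\alpha(a(g)x))_{g\in F}$ are at distance less than $\epsilon$;
\item $h(Z,\lambda)<h(a)+\epsilon$.
\end{itemize}
It is an \emph{$\erg$-model} if also $\erg(\beta^{-1}W')<\epsilon$ for all $W'\subset W$. We define \emph{$\prox$-models} likewise.

\begin{prop}\label{prop:criterion}
Suppose that every action has an $\erg$-model (respectively, a $\prox$-model) for every test. Then a generic action is essentially free and ergodic (respectively, essentially free and a boundary). The same holds in $\{h=h_0\}$ for each $0<h_0<h_{\max}$.
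\end{prop}

\begin{proof}
Fix $a$ and $A\subset X$. By Baire's theorem it is enough to find essentially free actions $a_n\to a$ in which the defect of $A$ tends to zero.

Choose tests $(\alpha_n,F_n,\epsilon_n)$ with $F_n\uparrow G$ and $\epsilon_n\to0$, such that the partitions $\alpha_n$ refine $\{A,A^c\}$ and increase to the whole $\sigma$-algebra. Let $(Z_n,\beta_n)$ be corresponding models. After taking products with a Bernoulli shift, they are nonatomic and essentially free. The laws of $\beta_n$ and $\alpha_n$ are $\epsilon_n$-close, so we can identify $Z_n$ with $(X,\nu)$ in such a way that $\beta_n=\alpha_n$ off a set of measure $\epsilon_n$. By~\eqref{eq:dis}, the resulting actions $a_n$ converge very weakly to $a$. By Lemma~\ref{lem:upgrade} they converge weakly. The defect of $A$ in $a_n$ is at most $5\epsilon_n$.

Now let $h(a)=h_0\in(0,h_{\max})$. By continuity, $h(Z_n)\to h_0$. So we can make the entropy exactly $h_0$ by taking the disjoint union of $Z_n$ with either a point or $\Pi(G,\mu)$, with a weight that tends to zero. Extend $\beta_n$ by a constant. The laws and the defects change by $o(1)$, and the previous paragraph applies to the new models.
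\end{proof}

\subsection{An entropy bound}

Our models will come from nonsingular spaces that are not stationary. The following lemma is a form of the classical inequality between Furstenberg entropy and Lyapunov exponents (compare~\cite{Le}).

Let $(Z,m)$ be a nonsingular $G$-space with $\dis(g)=O(|g|)$, and let $m_n=\mu^{*n}*m$. Given $\beta\colon Z\to W$, the map $\pi(z)=(\beta(g^{-1}z))_{g\in G}$ to $W^G$ is equivariant. Any weak* limit point $\lambda$ of $\frac1N\sum_{n<N}\pi m_n$ is stationary. We call $(W^G,\lambda)$, with the map to $W$ given by the identity coordinate, a \emph{limit} of $(Z,m,\beta)$.

\begin{lem}\label{lem:seed}
For every $N$,
\begin{equation}\label{eq:seed}
\sum_{n<N}\sum_g\mu(g)\KL(gm_n\|m_{n+1})\le\sum_{n<N}\int\chi_Z\,dm_n .
\end{equation}
Every limit $\lambda$ satisfies $h(W^G,\lambda)\le\limsup_n\int\chi_Z\,dm_n$.
\end{lem}

\begin{proof}
Since $\KL(gm_n\|m)=\KL(m_n\|m)+\int\sigma(g,z)\,dm_n(z)$, we have
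\begin{align*}
\KL(m_n\|m)+\int\chi_Z\,dm_n&=\sum_g\mu(g)\KL(gm_n\|m)\\
&=\KL(m_{n+1}\|m)+\sum_g\mu(g)\KL(gm_n\|m_{n+1}).
\end{align*}
All terms are finite by the moment assumption. Summing over $n<N$ gives~\eqref{eq:seed}. Relative entropy decreases under $\pi$, is jointly convex, and is weak* lower semicontinuous. The second claim follows from these facts and Fatou's lemma.
\end{proof}

\section{Random bending}\label{sec:bend}

We now describe a way of perturbing an arbitrary action. It is a random version of the bending deformations of Thurston and of Johnson and Millson~\cite{JM}.

\subsection{Hinges}

Let $\langle t\rangle$ be infinite cyclic. All actions on trees are without inversions. A \emph{hinge} for $G$ consists of
\begin{itemize}
\item a minimal action of a finite index subgroup $G_0$ on a tree $T$, in which some nonabelian free subgroup acts freely;
\item a vertex $o$, a finite index subgroup $J\le\Stab(o)$, and a homomorphism $\rho\colon J\to G*\langle t\rangle$;
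\item a map $u$ from the edges at $o$ to $G*\langle t\rangle$ with
\begin{equation}\label{eq:hinge}
u(je)=\rho(j)u(e)j^{-1}\qquad(j\in J);
\end{equation}
\item edges $e_-,e_+$ at $o$ with $u(ke_-)^{-1}u(ke_+)\in GtG$ for all $k\in\Stab(o)$.
\end{itemize}
If $J=\Stab(o)$, then by~\eqref{eq:hinge} the last condition need only be checked for $k=1$. We call the hinge a \emph{rose hinge} if $G_0=G$, $J=\Stab(o)$, and the graph $G\backslash T$ has one vertex and $d\ge2$ edges.

The simplest example is a free group acting on its Cayley tree, with $u=t$ on one edge at $o$ and $u=1$ on the others. Further examples are in \S\ref{sec:groups}.

\subsection{The bending cocycle}

Fix a hinge and an action $a\in A^*(G,X,\nu)$. The group $G$ acts on the forest $G\times_{G_0}T$, whose components $T_i$ are indexed by $G/G_0$. Choose an edge $e_i$ in each. The vertices in $\Sigma=Go$ are called \emph{sites}. A \emph{frame} at a site $v$ is one of the finitely many cosets $kJ$ with $ko=v$.

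An \emph{environment} $\omega$ consists of an \emph{active} component $T_i$, a set of \emph{marked} sites in it, and, for each marked site $v$, a frame and a transformation $\theta_v\in\Aut^*(X,\nu)$. The group acts on environments by moving these data, so that in $g\omega$ the site $gv$ carries $\theta_v$.

Let $e,e'$ be edges of the active component at a vertex $v$. If $v$ is not marked, put $B_\omega(e,e')=1$. If $v$ is marked, with frame $kJ$, let $B_\omega(e,e')$ be the image of
$$k\,u(k^{-1}e)^{-1}u(k^{-1}e')\,k^{-1}$$
under the homomorphism $G*\langle t\rangle\to\Aut^*(X,\nu)$ that extends $a$ and sends $t$ to $\theta_v$. By~\eqref{eq:hinge}, this depends on $k$ only through $kJ$. For edges at a common vertex,
$$B_\omega(e,e')B_\omega(e',e'')=B_\omega(e,e'').$$
As $T_i$ is a tree, multiplying along geodesics extends $B_\omega$ to all pairs of edges of $T_i$, with the same identity. Also $B_{g\omega}(ge,ge')=a(g)B_\omega(e,e')a(g)^{-1}$. Define
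$$c(g,\omega)=B_\omega(e_i,ge_{g^{-1}i})\,a(g),$$
where $T_i$ is active. Let $D(g)$ be the set of sites that lie between $e_i$ and $ge_{g^{-1}i}$ for some $i\in G/G_0$.

\begin{lem}\label{lem:cocycle}
There is a constant $L$, independent of $a$ and $\omega$, such that:
\begin{enumerate}
\item $c(gg',\omega)=c(g,\omega)c(g',g^{-1}\omega)$.
\item $|D(g)|\le L|g|$ and $D(g^{-1})=g^{-1}D(g)$.
\item $c(g,\omega)$ involves only the $\theta_v$ with $v\in D(g)$. It equals $a(g)$ if no site of $D(g)$ is marked.
\item $c(g,\omega)$ is a product of at most $L|g|$ factors, each of the form $\theta_v^{\pm1}$, or $a(s)$ with $|s|=1$.
\end{enumerate}
\end{lem}

\begin{proof}
The two identities for $B_\omega$ give (1), and (2) and (3) follow from the definitions. For $|g|=1$ only finitely many words occur in the definition of $c(g,\omega)$. Together with (1), this gives (4).
\end{proof}

By (1), the formula
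\begin{equation}\label{eq:skew}
g(\omega,x)=(g\omega,c(g,g\omega)x)
\end{equation}
defines an action of $G$.

We also need a variant, the \emph{folded setting}. For a rose hinge, the quotient of $G$ by the normal closure of $\Stab(o)$ is the free group $F_d=\pi_1(G\backslash T)$. Let $Q$ be a nonamenable quotient of $F_d$ in which the $d$ generators are nontrivial. Then $T$ maps equivariantly onto the Cayley graph of $Q$, and paths in this graph lift to $T$. In the folded setting we use only environments that are constant on the fibers of $\Sigma\to Q$. We then regard $Q$ as the set of sites, and replace $D(g)$ by its image. Lemma~\ref{lem:cocycle} remains true. The next two lemmas hold in both settings.

\subsection{Renewal times}

\begin{lem}\label{lem:once}
For each finite set $\Sigma_0$ of sites there are $g_*\in G$ and $v_*\in D(g_*)$, with $v_*,g_*^{-1}v_*\notin\Sigma_0$, such that whenever $v_*$ is marked,
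$$c(g_*,\omega)=U\theta_{v_*}V,$$
where $U,V$ are words of bounded length in the $a(s)$ and the $\theta_v$ with $v\in D(g_*)\setminus\{v_*\}$.
\end{lem}

\begin{proof}
Let $e$ be the chosen edge of $T$. By minimality there are $g_\pm\in G_0$ such that $g_\pm e$ is as far from $o$ as we wish, and the geodesic from $o$ to $g_\pm e$ begins with $e_\pm$. Put $g_*=g_-^{-1}g_+$ and $v_*=g_-^{-1}o$. Both $v_*$ and $g_*^{-1}v_*=g_+^{-1}o$ are far from $e$. The geodesic from $e$ to $g_*e$ passes through $v_*$, where it contributes a factor in $a(G)\theta_{v_*}a(G)$.

In the folded setting we need two more things. The images of $g_\pm e$ must be far from the image $\bar o$ of $o$, and the two geodesics must not return to the fiber of $\bar o$. The Cayley graph of $Q$ has no loops, and each of its vertices lies on a bi-infinite simple path. So from each neighbor of $\bar o$ there is a path to infinity that avoids $\bar o$. Lift such paths, starting at the far endpoints of $e_\pm$, and choose $g_\pm e$ incident to distant vertices on the lifts.
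\end{proof}

Say that step $n$ of the walk \emph{touches} the sites in $w_{n-1}D(g_n)$. Given $g_*$ and $v_*$, call $n$ a \emph{renewal time} if $g_n=g_*$ and no other step touches $w_{n-1}v_*$. We call $w_{n-1}v_*$ the site of this renewal time. These notions depend only on the walk.

\begin{lem}\label{lem:renewal}
Almost surely, each site is touched finitely often. One can choose $g_*,v_*$ as in Lemma~\ref{lem:once} and $\kappa>0$ so that, almost surely, the renewal times with site in any given component have lower density at least $\kappa$.
\end{lem}

\begin{proof}
The set of sites carries no $G$-invariant mean. In the unfolded setting such a mean would give positive mass to $T$, where a nonabelian free group acts freely. In the folded setting $Q$ is nonamenable. As $\mu$ has full support, convolution by $\mu$ has norm less than one on the square summable functions of the sites.

The function $\phi(v)=\Pr(v\in D(g_1))$ is summable. The expected number of steps that touch $v$ is $\Gamma_+(v)=\sum_{n\ge0}(\mu^{*n}*\phi)(v)$, so $\Gamma_+$ is square summable. This proves the first claim.

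Extend $\bg$ and $w_n$ to $n\in\Z$. By Lemma~\ref{lem:cocycle}(2), the same argument for the reflected measure shows that the expected number $\Gamma_-(v)$ of steps $n\le0$ touching $v$ is square summable. Apply Lemma~\ref{lem:once} to $\Sigma_0=\{\Gamma_++\Gamma_-\ge1/4\}$. With probability at least $\mu(g_*)/2$, we have $g_1=g_*$ and no other step $n\in\Z$ touches $v_*$. The second claim now follows from Birkhoff's theorem for the ergodic transformation $(\bg,i)\mapsto(\text{shift of }\bg,\,g_1^{-1}i)$ of $G^\Z\times G/G_0$.
\end{proof}

We fix such a choice of $g_*$ and $v_*$.

\section{Density of ergodic actions}\label{sec:erg}

The main result of this section is the following.

\begin{thm}\label{thm:ergmodel}
If $G$ has a hinge, then every $a\in A_\mu(G,X,\nu)$ has an $\erg$-model for every test.
\end{thm}

\subsection{Outline of the proof}

We identify $X$ with a torus, and bend $a$ by independent random translations at a sparse random set of sites. The bent action is not stationary, and in general a small perturbation can move the stationary measures a long way. Here this does not happen, because at a marked renewal time the point of $X$ is redistributed exactly according to $\nu$. Such times are about as frequent as the perturbations themselves, so errors do not accumulate. The same redistribution makes the limit ergodic, and Lemma~\ref{lem:seed} bounds its entropy.

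\subsection{The limiting distribution}\label{sec:limit}

In this subsection we work in either setting, under the following assumption.
\begin{itemize}
\item[$(*)$] $X$ is a torus with Haar measure $\nu$, the action $a$ is stationary, and its invariant $\sigma$-algebra is generated by a continuous, possibly trivial, homomorphism $q\colon X\to\T$.
\end{itemize}

Let $\zeta_\delta$ be the following invariant law on environments. The active component is uniform. Its sites are marked independently with probability $\delta$. A marked site $v$ receives a uniform frame, and $\theta_v$ is translation by a Haar distributed element $k_v$; all these choices are independent. The \emph{skeleton} of $\omega$ consists of all the data except the $k_v$.

Take $\bg$, $\omega\sim\zeta_\delta$ and $x\sim\nu$ independent, and put
$$c_n=c(g_n,w_{n-1}^{-1}\omega),\qquad x_n=c(w_n,\omega)x=c_1\cdots c_nx .$$
For the action~\eqref{eq:skew} and $m=\zeta_\delta\times\nu$, the law of $(\omega,x_n)$ is $m_n$. Call a step \emph{bent} if it touches a marked site. If step $n$ is not bent, then $c_n=a(g_n)$.

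Let $\tau$ be the first renewal time with a marked site, and let $v$ be that site. The time $\tau$ is almost surely finite, and is determined by the walk and the skeleton. By Lemma~\ref{lem:once}, for $n\ge\tau$,
\begin{equation}\label{eq:reset}
x_n=c_1\cdots c_{\tau-1}U\,y_n,\qquad y_n=k_v+Vc_{\tau+1}\cdots c_nx ,
\end{equation}
and $k_v$ appears nowhere else in this expression. So $y_n$ has law $\nu$ conditionally on the walk, the skeleton, $x$, and all the other translations. Hence the law of $x_n$ converges in total variation to
\begin{equation}\label{eq:nudelta}
\nu_\delta=\E[c(w_\tau,\omega)\nu]\ll\nu .
\end{equation}

\begin{lem}\label{lem:close}
As $\delta\to0$, $\int f\,d\nu_\delta\to\int f\,d\nu$ for every $f\in L^\infty(\nu)$.
\end{lem}

\begin{proof}
Let $\ell_n$ be the sum of $|g_j|$ over the bent steps $j\le n$. We first show that $\ell_\tau$ is tight as $\delta\to0$. Distinct renewal times have distinct sites, so Lemma~\ref{lem:renewal} gives
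$$\limsup_{\delta\to0}\Pr(\tau>K/\delta)\le e^{-\kappa K/2}\qquad(K>0).$$
The expected number of bent steps $j\le K/\delta$ with $|g_j|\ge r$ is at most $KL\sum_{|g|\ge r}\mu(g)|g|$. Taking $r=1$ bounds the number of bent steps, and taking $r$ large bounds their lengths. So for each $\epsilon>0$ there is an integer $R$ with $\Pr(\ell_\tau>R)<\epsilon$ for all small $\delta$.

Next we prove uniform integrability. Let $C_1=(L+1)C_0$. Translations have no distortion, so~\eqref{eq:dis} and Lemma~\ref{lem:cocycle}(4) give $c(g,\omega)\nu\le e^{C_1|g|}a(g)\nu$. Fix $\omega$ and $A\subset X$. As $a$ is stationary,
$$M_n=e^{-C_1\ell_n}\,[c(w_n,\omega)\nu](A)$$
is a nonnegative supermartingale with $M_0=\nu(A)$. The times $\tau_1<\tau_2<\cdots$ of the bent steps are stopping times. If $\ell_\tau\le R$, then $\tau$ is one of $\tau_1,\ldots,\tau_R$. By optional stopping,
$$\nu_\delta(A)\le\epsilon+e^{C_1R}\sum_{j\le R}\E[M_{\tau_j};\tau_j<\infty]\le\epsilon+Re^{C_1R}\nu(A).$$
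So along any sequence $\delta\to0$ the densities of $\nu_\delta$ have a weak limit point in $L^1(\nu)$. Let $\nu'$ be the corresponding measure. We must show that $\nu'=\nu$.

The point $c_2\cdots c_nx$ has the law of $x_{n-1}$ and is independent of $g_1$. Thus $\|\mu*\nu_\delta-\nu_\delta\|$ is at most the probability that the first step is bent, which is $O(\delta)$. So $\nu'$ is stationary for $a$, and its density is a function of $q$. On the other hand, each $a(g)$ preserves $q$, and each $\theta_v$ translates it. Therefore $q(x_n)$ has the law of $q(x)$, and $\nu'$ has the same image under $q$ as $\nu$ does. Hence $\nu'=\nu$.
\end{proof}

\subsection{End of the proof}

We may replace $a$ by its product with a Bernoulli shift and with the trivial action on $[0,1]$, since this does not change the entropy. The space of ergodic components is then nonatomic. So are the components, because an ergodic stationary measure with an atom lives on a finite orbit. By Rokhlin's skew product theorem, $(*)$ holds with $X=\T^2$ and $q$ the first coordinate.

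Fix a test $(\alpha,F,\epsilon)$. Let $Z$ be the space~\eqref{eq:skew} with $m=\zeta_\delta\times\nu$, let $\beta(\omega,x)=\alpha(x)$, and let $\lambda$ be a limit of $(Z,m,\beta)$. We check that it is an $\erg$-model when $\delta$ is small.

\emph{Statistics.} We have $\beta(g(\omega,x))=\alpha(a(g)x)$ off a set of $m_n$-measure at most $\delta|D(g)|$. The law of $x$ under $m_n$ tends to $\nu_\delta$. So the first condition on a model follows from Lemma~\ref{lem:close}.

\emph{Entropy.} Since $\zeta_\delta$ is invariant, $\chi_Z(\omega,x)=\sum_g\mu(g)\sigma(c(g,g\omega),x)$. Each $\sigma(c(g,g\omega),x)$ differs from $\sigma(a(g),x)$ by at most $C_1|g|$, and equals it unless $g\omega$ has a mark in $D(g)$. By Lemma~\ref{lem:seed},
\begin{equation}\label{eq:eta}
h(W^G,\lambda)\le\int\chi_a\,d\nu_\delta+\eta(\delta),\qquad
\eta(\delta)=C_1\sum_g\mu(g)|g|\min(1,\delta L|g|).
\end{equation}
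The moment assumption shows that $\eta(\delta)\to0$ and that $\chi_a$ is bounded. By Lemma~\ref{lem:close}, the bound tends to $h(a)$.

\emph{Ergodicity.} Let $W'\subset W$. Let $f$ be the indicator of $\alpha^{-1}W'$, and let $A\subset W^G$ be the corresponding cylinder. Let $\mathcal F$ be generated by the walk and the skeleton. By~\eqref{eq:reset}, $\Phi=\lim_n\E[f(x_n)|\mathcal F]$ exists, and $\E\Phi=\lambda(A)$. Since $P^k1_A$ is continuous,
$$\langle1_A,P^k1_A\rangle_\lambda=\lim_n\E\big[f(c_{k+1}\cdots c_nx)\,f(x_n)\big],$$
where the limit is taken in the Ces\`aro sense along the sequence defining $\lambda$.

Consider the event that $\tau\le k$ and that no site touched up to time $\tau$ is touched after time $k$. It lies in $\mathcal F$, and its probability tends to one as $k\to\infty$, by Lemma~\ref{lem:renewal}. On this event, \eqref{eq:reset} shows that $x_n$ and $c_{k+1}\cdots c_nx$ are independent given $\mathcal F$. Hence
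$$\langle1_A,P^k1_A\rangle_\lambda=\E[\Phi\cdot\Phi\circ\Theta^k]+o(1)\qquad(k\to\infty),$$
where $\Theta$ shifts the walk and applies $g_1^{-1}$ to the skeleton. The action of $G$ on skeletons is ergodic, because the data at different sites of the active component are independent and these sites form an infinite orbit of its stabilizer. By Kakutani's random ergodic theorem, $\Theta$ is ergodic. Now~\eqref{eq:erg} gives $\erg(A)=0$. This proves Theorem~\ref{thm:ergmodel}. \qed

\section{Density of boundaries}

Identify $\T$ with $[0,1)$, and let $\nu$ be Lebesgue measure. Let $\cI\le\Aut^*(\T,\nu)$ be the group of nonsingular bijections that are continuous and increasing on each piece of a finite partition into half-open intervals. These are \emph{generalized interval exchanges}. The number of pieces is subadditive under composition, and the rotations $R_k(x)=x+k$ have at most two pieces.

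\begin{thm}\label{thm:proxmodel}
Suppose that $G$ has a rose hinge, and that $\Hom(G,\cI)$ is dense in $A^*(G,\T,\nu)$. Then every $a\in A_\mu(G,\T,\nu)$ has a $\prox$-model for every test.
\end{thm}

\subsection{Outline of the proof}

We want $x_n$ to be nearly determined by the walk. First we make it nearly determined by the walk and the environment. To do so we place a strong contraction at a proportion $\gamma$ of the sites. This costs only $O(\gamma\log(1/\gamma))$ in entropy. It is enough because a product of $n$ generalized interval exchanges has only $O(n)$ pieces.

Then we let the walk produce the environment, by approximating the law of the environment with a boundary of small entropy. To make the outcome continuous in this approximation, we keep a still sparser set of independent random rotations.

The small boundary is supplied by two known results.

\begin{prop}\label{prop:source}
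Let $\mu$ be a generating measure with finite first moment on $F_d$, $d\ge2$, and let $\epsilon>0$. There is a nonamenable quotient $Q$, in which the generators are nontrivial, such that $\Pi(Q,\mu)$ has entropy less than $\epsilon$ and the following holds. For every compact metric space $E$, each invariant measure on $E^Q$ is a weak* limit of measures that are factors of $\Pi(Q,\mu)$.
\end{prop}

\begin{proof}
Tamuz and Zheng~\cite[Proposition 1.2]{TZ} construct quotients that converge to $F_d$ as marked groups and whose entropies tend to zero. These are nonamenable, have trivial amenable radical, and have only countably many amenable subgroups. By~\cite[Theorem 5.1]{BHT} they act essentially freely on their Poisson boundaries. For such a group, \cite[Theorem 4.1]{BHT} says that the factors of the Poisson boundary are dense among all stationary measures on $E^Q$.
\end{proof}

\subsection{Passing to interval exchanges}

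Fix $a$ and a test $(\alpha,F,\epsilon)$. It suffices to construct a $\prox$-model with $4\epsilon$ in place of $\epsilon$. By Theorem~\ref{thm:ergmodel}, Proposition~\ref{prop:criterion} and the continuity of $h$, we may assume that $a$ is ergodic. Then $(*)$ holds with $q$ trivial. We may also assume that the fibers of $\alpha$ are finite unions of intervals.

Choose $Q$ by Proposition~\ref{prop:source}, for the image of $\mu$ in $F_d$. From now on we work in the folded setting.

Let $b\in A^*(G,\T,\nu)$ satisfy~\eqref{eq:dis}, and let $\nu'\ll\nu$ be a probability measure. Call $(b,\nu')$ \emph{accurate} if $\int\chi_b\,d\nu'<h(a)+\epsilon$ and the law of $(\alpha(b(g)x))_{g\in F}$ under $\nu'$ is at distance less than $\epsilon$ from that of $(\alpha(a(g)x))_{g\in F}$ under $\nu$. For fixed $b$, this is an open condition on the $\nu'$-integrals of finitely many bounded functions.

By Lemma~\ref{lem:close}, we can fix $0<\delta<1/2$ such that $(a,\nu_\delta)$ is accurate and
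\begin{equation}\label{eq:delta}
\eta(2\delta)<\epsilon,\qquad 2\delta\sum_{g\in F}|D(g)|<\epsilon .
\end{equation}
Let $\nu_\delta^b$ be given by~\eqref{eq:nudelta} with $b$ bent in place of $a$. The derivation of~\eqref{eq:reset} and~\eqref{eq:nudelta} did not use stationarity, so $\nu_\delta^b$ is again the limiting law of $x_n$.

\begin{lem}
There is $b\in\Hom(G,\cI)$ satisfying~\eqref{eq:dis} such that $(b,\nu_\delta^b)$ is accurate.
\end{lem}

\begin{proof}
Take $b_j\to a$ in $\Hom(G,\cI)$. The measures $\sum_g\mu(g)b_j(g)\nu$ are equivalent to $\nu$, and converge to it in total variation because $a$ is stationary. Their distribution functions lie in $\cI$ and converge weakly to the identity. After conjugating by these, we still have $b_j\to a$, and each $b_j$ satisfies~\eqref{eq:dis}.

The time $\tau$ does not depend on the action, and $c(w_\tau,\omega)$ depends on it continuously. So $\|\nu_\delta^{b_j}-\nu_\delta\|\to0$. The functions $\chi_{b_j}$ are uniformly bounded and converge to $\chi_a$ in measure, and $\alpha\circ b_j(g)\to\alpha\circ a(g)$ in measure. Hence $b=b_j$ works for large $j$.
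\end{proof}

We fix this $b$. For the rest of the section, $c$ denotes the bending cocycle of $b$.

\subsection{Contractions}

Let $\gamma>0$ satisfy $\gamma+\gamma^2<\delta$. Let $\psi\in\cI$ map $[0,1-\gamma)$ affinely onto $[0,\gamma^2)$, and $[1-\gamma,1)$ affinely onto $[\gamma^2,1)$. Then $\dis(\psi)\le2\log(1/\gamma)$. Consider the compact spaces
$$\Omega=(\{\circ\}\sqcup\T\sqcup\T^2)^Q,\qquad\Omega'=(\{\circ\}\sqcup\T)^Q .$$
A pair $(\omega,\omega')\in\Omega\times\Omega'$ defines an environment as follows.
\begin{itemize}
\item If $\omega'_v=k\in\T$, then $\theta_v=R_k$. We call such a site \emph{hidden}.
\item If $\omega'_v=\circ$, then $v$ is unmarked when $\omega_v=\circ$, while $\theta_v=R_k$ when $\omega_v=k\in\T$, and $\theta_v=R_k\psi R_{k'}$ when $\omega_v=(k,k')\in\T^2$.
\end{itemize}
Sites with $\omega_v\in\T^2$ are called \emph{contracting}. Let $\zeta$ be the product measure on $\Omega$ under which $\omega_v$ is uniform on $\T$ with probability $\delta$ and uniform on $\T^2$ with probability $\gamma$. Let $\zeta'$ be the product measure on $\Omega'$ under which $\omega'_v$ is uniform on $\T$ with probability $\gamma^2$. Define
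$$\Lambda_n(\bg,\omega)=\int c(w_n,(\omega,\omega'))\nu\,d\zeta'(\omega').$$
This is the law of $x_n$ given the walk and $\omega$.

\begin{lem}\label{lem:Lambda}
For almost every $\bg$, the measures $\Lambda_n(\bg,\omega)$ converge in total variation, uniformly in $\omega$. The limit $\Lambda(\bg,\omega)$ is continuous in $\omega$ for the total variation distance. As $\gamma\to0$:
\begin{enumerate}
\item $\E\int\Lambda\,d\zeta\to\nu_\delta^b$ in total variation;
\item $\E\int\Lambda(A)(1-\Lambda(A))\,d\zeta\to0$ for every finite union of intervals $A$.
\end{enumerate}
\end{lem}

\begin{proof}
Each $\Lambda_n$ is continuous in $\omega$, because $k\mapsto R_k$ is weakly continuous. Let $\tau'$ be the first renewal time with a hidden site. It is almost surely finite and does not depend on $\omega$. Applying~\eqref{eq:reset} at $\tau'$ gives $\|\Lambda_n-\Lambda_{n'}\|\le\Pr(\tau'>n\,|\,\bg)$ for $n'\ge n$. This proves the first two assertions.

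For (1), couple the environment with one of law $\zeta_\delta$ so that they differ only at contracting and hidden sites. Let $\tau$ be defined from the second environment. With probability tending to one, no contracting or hidden site is touched up to time $\tau$. On that event, \eqref{eq:reset} gives the same conditional law for $x_n$, $n\ge\tau$, in both environments.

For (2), let $N=\lceil\gamma^{-3/2}\rceil$. By Lemma~\ref{lem:renewal} and Markov's inequality, the following all hold with probability tending to one:
\begin{itemize}
\item some renewal time $j\le N$ has a contracting site;
\item no hidden site is touched up to time $N$;
\item $|g_1|+\cdots+|g_N|\le\gamma^{-7/4}$.
\end{itemize}
Condition on the walk and on the types of all the sites, and assume these three statements. Let $j$ be the first such renewal time, and let $(k,k')$ be the value of $\omega$ at its site. For $n\ge N$,
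$$x_n=S(k+\psi(y_n)),\qquad S=c_1\cdots c_{j-1}U,\qquad y_n=k'+Vc_{j+1}\cdots c_nx .$$
Here $S$, $k$ and $y_n$ are independent, and the last two are uniform. By Lemma~\ref{lem:cocycle}(4), $S\in\cI$ has $O(\gamma^{-7/4})$ pieces, with a constant independent of $\gamma$. Each endpoint of $A$ has one preimage under $S$, so $1_A\circ S$ has $O(\gamma^{-7/4})$ discontinuities. Also $\psi(y_n)<\gamma^2$ with probability $1-\gamma$. Hence
$$\Pr\big(1_A(x_n)\ne1_A(Sk)\big)\le\gamma+O(\gamma^{1/4}).$$
No hidden site enters $S$, so $Sk$ can be computed from $(\bg,\omega)$. Thus $1_A(x_n)$ agrees with a function of $(\bg,\omega)$ off an event of probability $o(1)$, uniformly in $n\ge N$. That probability bounds $\E\int\Lambda_n(A)(1-\Lambda_n(A))\,d\zeta$.
\end{proof}

Now fix $\gamma$ so small that the pair $(b,\E\int\Lambda\,d\zeta)$ is accurate, the quantity in (2) is less than $\epsilon$ for each $A=\alpha^{-1}W'$, and
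\begin{equation}\label{eq:gamma}
2L^2\gamma\log(1/\gamma)\,\E|g_1|<\epsilon .
\end{equation}

\subsection{End of the proof}

By Proposition~\ref{prop:source}, $\zeta$ is a weak* limit of stationary measures $\xi$ on $\Omega$ that are factors of $\Pi(Q,\mu)$. For each such $\xi$ we have $h(\Omega,\xi)<\epsilon$, and $w_n\xi$ converges almost surely to the point mass at some $\omega_\xi(\bg)$. All limits $\xi\to\zeta$ below are along a sequence of these measures.

\begin{lem}\label{lem:stable}
If $\Phi(\bg,\omega)$ is bounded, measurable in $\bg$ and continuous in $\omega$, then $\E\,\Phi(\bg,\omega_\xi(\bg))\to\E\int\Phi(\bg,\omega)\,d\zeta(\omega)$ as $\xi\to\zeta$.
\end{lem}

\begin{proof}
If $\Phi$ depends on $\bg$ only through $g_1,\ldots,g_k$, then the left side is $\E\int\Phi\,d(w_k\xi)$. The claim follows, since $w_k\xi\to\zeta$. Such functions are dense in the space of integrable $C(\Omega)$-valued functions of $\bg$, and both sides are $1$-Lipschitz for its norm.
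\end{proof}

Let $Z=\Omega\times\Omega'\times\T$, with the action~\eqref{eq:skew} and the measure $m=\xi\times\zeta'\times\nu$. It satisfies $\dis(g)=O(|g|)$. Let $\beta(\omega,\omega',x)=\alpha(x)$, and let $\lambda$ be a limit of $(Z,m,\beta)$. We check that it is the required model when $\xi$ is close to $\zeta$.

The projection of $w_nm$ to $\T$ is $\int\Lambda_n(\bg,\omega)\,d(w_n\xi)(\omega)$. By Lemma~\ref{lem:Lambda}, it converges almost surely in total variation to $\Lambda(\bg,\omega_\xi(\bg))$. So the projection of $m_n$ to $\T$ converges to $\nu'=\E\,\Lambda(\bg,\omega_\xi(\bg))$. By Lemma~\ref{lem:stable}, the pair $(b,\nu')$ is accurate for $\xi$ close to $\zeta$. The projection of $m_n$ to $\Omega\times\Omega'$ is always $\xi\times\zeta'$.

\emph{Statistics.} We have $\beta(gz)=\alpha(b(g)x)$ unless $g(\omega,\omega')$ has a mark in $D(g)$. As $\xi\to\zeta$, the probability of this has a limit that is at most $(\delta+\gamma+\gamma^2)|D(g)|$. By~\eqref{eq:delta} and accuracy, the two laws in the definition of a model are at distance less than $2\epsilon$.

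\emph{Entropy.} For each $g$ fix a geodesic word $g=s_1\cdots s_{|g|}$. Let $H(g,\omega)\le|g|$ be the number of $j$ for which $s_1\cdots s_{j-1}D(s_j)$ contains a contracting site. It is continuous in $\omega$, and $\int H\,d\zeta\le L\gamma|g|$. Let $I(g,\omega,\omega')$ indicate that $D(g)$ contains a mark. By Lemma~\ref{lem:cocycle},
$$\big|\sigma(c(g,(\omega,\omega')),x)-\sigma(b(g),x)\big|\le C_1|g|\,I+2L\log(1/\gamma)\,H .$$
The Radon--Nikodym cocycle of $Z$ is the sum of those of the base and the fiber. So Lemma~\ref{lem:seed} gives
$$h(W^G,\lambda)\le h(\Omega,\xi)+\int\chi_b\,d\nu'+\sum_g\mu(g)\int\big(C_1|g|I+2L\log(1/\gamma)H\big)\,d(g\xi\times\zeta').$$
As $\xi\to\zeta$, the last sum converges by dominated convergence. By~\eqref{eq:delta} and~\eqref{eq:gamma}, its limit is less than $2\epsilon$. Hence $h(W^G,\lambda)<h(a)+4\epsilon$.

\emph{Proximality.} Let $W'\subset W$, let $A\subset W^G$ be the corresponding cylinder, and put $p=\Lambda(\bg,\omega_\xi(\bg))(\alpha^{-1}W')$. As $n\to\infty$,
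$$w_km_n(\beta^{-1}W')=\E\big[w_{k+n}m(\beta^{-1}W')\,\big|\,g_1,\ldots,g_k\big]\longrightarrow\E[p\,|\,g_1,\ldots,g_k].$$
So $w_k\lambda(A)=\E[p\,|\,g_1,\ldots,g_k]$, which tends to $p$. Thus $\prox(A)=\E[p(1-p)]$. By Lemma~\ref{lem:stable} and the choice of $\gamma$, this is less than $\epsilon$ for $\xi$ close to $\zeta$. This proves Theorem~\ref{thm:proxmodel}. \qed

\section{Groups with hinges}\label{sec:groups}

In this section we verify the hypotheses of Theorems~\ref{thm:ergmodel} and~\ref{thm:proxmodel}. We use a standard fact~\cite{CM}: if a group acts minimally on a tree that is neither a point nor a line, and fixes no end, then some nonabelian free subgroup acts freely.

\subsection{Hinges from retractions}

A \emph{virtual retract} is a retract of a finite index subgroup.

\begin{lem}\label{lem:retract}
Let a finite index subgroup $G_1\le G$ act minimally on a tree. Let $e$ be an edge with stabilizer $K$, and let $z\in G_1$ be an element of infinite order that fixes an endpoint $o$ of $e$. If $\langle K,z\rangle=K*\langle z\rangle$, and this subgroup is a virtual retract of $G_1$, then $G$ has a hinge.
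\end{lem}

\begin{proof}
Let $G_0\le G_1$ have finite index and retract onto $K*\langle z\rangle$. It still acts minimally. Let $T$ be obtained by collapsing all edges outside $G_0e$. The action on $T$ is minimal. The edges $z^ne$ at $o$ are distinct, so $T$ is not a line.

Suppose that $G_0$ fixes an end. Then $z$ fixes the edge at $o$ that points to it, and so lies in a conjugate of $K$. But the retraction $G_0\to K$ that kills $z$ is injective on every conjugate of $K$, a contradiction.

Let $\rho\colon G_0\to K*\langle t\rangle\le G*\langle t\rangle$ be the retraction followed by $z\mapsto t$, and let $J=\Stab(o)$. Since $\rho$ is the identity on $K$, the map $u(ge)=\rho(g)g^{-1}$ is well defined. It satisfies~\eqref{eq:hinge}, and $u(e)^{-1}u(ze)=tz^{-1}$.
\end{proof}

\begin{prop}\label{prop:hinges}
The groups in Theorem~\ref{thm:A} have hinges. The groups in Theorem~\ref{thm:B} have rose hinges.
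\end{prop}

\begin{proof}
\emph{Infinitely many ends.} By Stallings' theorem, $G$ splits over a finite subgroup. As $G$ is not two-ended, the Bass--Serre tree is not a line and has no fixed end. Subdivide it, and let $o$ be the midpoint of an original edge. Its stabilizer is finite and fixes both edges $e_\pm$ at $o$. Take $J=1$, $u(e_-)=1$ and $u(e_+)=t$.

\emph{Cubulated hyperbolic groups.} By Agol's theorem~\cite{Ag}, a torsion-free finite index subgroup $G_1$ is the fundamental group of a compact special cube complex. Each hyperplane gives an action on a tree with one orbit of edges and quasiconvex edge stabilizers. The combinatorial distance in the universal cover is the sum of the distances in these finitely many trees. So one of the actions has unbounded orbits, and is then minimal. Let $K$ be the stabilizer of an edge $e$. If $K=1$, then $G$ has infinitely many ends.

Otherwise $K$ is infinite, quasiconvex and of infinite index. Since $K$ has finite index in its commensurator~\cite{KS}, the tree is not locally finite. So $K$ has infinite index in the stabilizer $A$ of an endpoint of $e$. As the edge groups are quasiconvex, so is $A$~\cite[Proposition 1.2]{Bow}. Thus $K$ is an infinite index quasiconvex subgroup of the non-elementary torsion-free hyperbolic group $A$. By Arzhantseva's theorem~\cite{Ar}, there is $1\ne z\in A$ such that $\langle K,z\rangle=K*\langle z\rangle$ is quasiconvex. Quasiconvex subgroups of $G_1$ are virtual retracts, by Haglund and Wise~\cite[Theorem 7.3 and its proof]{HW}. Now apply Lemma~\ref{lem:retract}.

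\emph{Limit groups.} A nonabelian limit group splits over a trivial or infinite cyclic subgroup $K$~\cite{Se}, and we may assume $K\ne1$. Commutation is transitive on nontrivial elements. If each vertex group centralized its incident edge groups, then all edge groups would have the same centralizer. This would be a nontrivial normal abelian subgroup, which $G$ does not have. So some $z$ that fixes an endpoint of the edge of $K$ does not centralize $K$. Two noncommuting elements of a limit group are a free basis of the subgroup they generate. Finitely generated subgroups of limit groups are virtual retracts, by Wilton~\cite{Wi}. Again Lemma~\ref{lem:retract} applies.

\emph{Rose hinges.} Free groups were treated in \S\ref{sec:bend}. Let $G=\langle x_j,y_j\mid\prod_{j\le d}[x_j,y_j]\rangle$ with $d\ge2$. Cutting the surface along $x_1,\ldots,x_d$ exhibits $G$ as a multiple HNN extension with stable letters $y_j$. These generate a free group that acts freely on the tree. The edge orbits are represented by edges $f_j$ at $o$ with stabilizers $\langle x_j\rangle$. Define $\rho\colon G\to G*\langle t\rangle$ by
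$$\rho(x_1)=tx_1t^{-1},\qquad\rho(x_j)=x_j\ \ (j\ge2),\qquad\rho(y_j)=1 .$$
Put $u(gf_1)=\rho(g)tg^{-1}$, and $u(gf_j)=\rho(g)g^{-1}$ for $j\ge2$. This is well defined and satisfies~\eqref{eq:hinge}, and $u(f_2)^{-1}u(f_1)=t$.
\end{proof}

\subsection{Approximation by interval exchanges}

The next proof adapts an argument used by Lubotzky and Shalom~\cite{LS} for unitary representations, and by Bowen and Tucker-Drob~\cite{BTD} for measure preserving actions.

\begin{prop}\label{prop:giet}
If $G$ is a free group or a surface group, then $\Hom(G,\cI)$ is dense in $A^*(G,\T,\nu)$.
\end{prop}

\begin{proof}
First, $\cI$ is dense in $\Aut^*(\T,\nu)$. Indeed, given $S$ and a finite partition $\{A_i\}$, approximate $\{A_i\}$ and $\{SA_i\}$ by partitions into finite unions of intervals, and map corresponding sets onto each other with constant slope. By martingale convergence, these maps approach $S$ as the partition is refined. This settles the free case. It also shows that the closure of $\Hom(G,\cI)$ is always invariant under conjugation by $\Aut^*(\T,\nu)$.

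Let $G$ be a surface group and $a\in A^*(G,\T,\nu)$. Choose $\varphi\colon G\to\Z$ sending one standard generator $y$ to $1$ and the others to $0$. Fix $n$. The elements $y^{-j-\varphi(s)}sy^j$, for standard generators $s$ and $0\le j<n$, generate a subgroup $K$ of $\ker\varphi$. It is finitely generated and free. By~\cite{Wi} there is a retraction $r$ onto $K$ from a finite index subgroup $H$. Intersecting $H$ with $\varphi^{-1}((n+1)\Z)$, we may assume that the cosets $y^jH$, $0\le j\le n$, are distinct.

Let $a_n$ be the action on $G\times_H\T$ induced from $a\circ r$. Identify the fiber over $y^jH$ with $(\T,\nu)$ by $[y^j,x]\mapsto a(y^j)x$, for $0\le j\le n$. Identify the other fibers with $(\T,\nu)$ using any coset representatives. Give the first $n+1$ fibers equal weights, and the others positive weights with sum at most $1/n$. In these coordinates, $s$ maps fiber $j<n$ to fiber $j+\varphi(s)$ by $a(s)$.

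Transfer $a_n$ to $\T$ by a measure preserving isomorphism that takes $G/H\times A$ to $A$ for each dyadic interval $A$ of length $2^{-n}$. On any pair of dyadic step functions, the Koopman matrix coefficients of $a_n(s)$ and $a(s)$ then differ by $O(n^{-1/2})$. So $a_n\to a$.

Finally, $a|_K$ is a limit of homomorphisms $K\to\cI$, since $K$ is free. Composing these with $r$ and inducing gives actions by generalized interval exchanges on a finite union of intervals. They converge to an action that is nonsingularly conjugate to $a_n$. So each $a_n$ lies in the closure of $\Hom(G,\cI)$.
\end{proof}

\section{Proofs of the main results}

\begin{proof}[Proof of Theorems~\ref{thm:A} and~\ref{thm:B}]
By Propositions~\ref{prop:hinges} and~\ref{prop:giet}, Theorems~\ref{thm:ergmodel} and~\ref{thm:proxmodel} apply to the respective groups. Now use Proposition~\ref{prop:criterion}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:entropy}]
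Let $a$ be the product of $(W^G,\lambda)$ with a nonatomic trivial action, and let $\alpha$ be the identity coordinate. Take ergodic (respectively, proximal) actions $a_n\to a$. Let $\lambda_n$ be the factor of $a_n$ on $W^G$ defined by $\alpha$. Then $\lambda_n\to\lambda$, and $h(W^G,\lambda_n)\le h(a_n)\to h(W^G,\lambda)$. Weak* lower semicontinuity gives the reverse inequality. For the last claim, each intermediate level set of $h$ is nonempty, since it contains a mixture of $\Pi(G,\mu)$ and a trivial action. The two endpoints are attained by a point and by $\Pi(G,\mu)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:poulsen}]
The measures with a prescribed continuous Radon--Nikodym cocycle form a metrizable Choquet simplex, whose extreme points are the ergodic ones. For $a\in A_\mu(G,X,\nu)$, let $\kappa_a$ be the law of the function $g\mapsto\frac{da(g)\nu}{d\nu}(x)$. It is conformal, depends continuously on $a$, and is ergodic if $a$ is. Every conformal measure $\kappa$ is stationary, and equals $\kappa_a$ for the product $a$ of $(\mathcal H,\kappa)$ with a nonatomic trivial action. By Theorem~\ref{thm:A}, the extreme points are dense. The simplex is not a point, because $G$ is nonamenable.
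\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:obstructions}]
(1) An ergodic stationary action is a relatively measure preserving extension of the product of a $G_1$-space and a $G_2$-space (\cite[Proposition 1.10]{BS}; see also~\cite[\S7.2]{BHT}). So for $s_i\in G_i$ the random variables $\sigma(s_1,\cdot)^2$ and $\sigma(s_2,\cdot)^2$ are independent. This property passes to weak limits. Choose $s_i$ that does not preserve the measure on $\Pi(G_i,\mu_i)$. In the equal mixture of $\Pi(G_1,\mu_1)\times\Pi(G_2,\mu_2)$ with a trivial action, the mean of the product of these two variables is twice the product of their means, which is positive. So this mixture is not a limit of ergodic actions.

(2) Let $a$ be the Bernoulli shift on $\{0,1\}^G$ with uniform marginals, and let $A=\{x:x_1=0\}$. Suppose that boundaries $a_n$ converge to $a$. Then $h(a_n)\to0$.

Apply~\eqref{eq:seed} to the diagonal action of $a_n$ on $(X\times X,m)$, with $m=\nu\times\nu$. Each $m_k$ has marginals $\nu$, so the right side is $2Nh(a_n)$. Let $\bar m=\frac1N\sum_{k<N}m_k$. Since $\mu$ has full support, Pinsker's inequality shows that $\|g\bar m-\bar m\|\to0$ as $n\to\infty$, for each $g$ and uniformly in $N$. Since $a_n$ is a boundary, $m_k(A\times A^c)\to0$ as $k\to\infty$. So for a suitable $N=N(n)$, we have $1_A(x)=1_A(y)$ with $\bar m$-probability $1-o(1)$.

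Apply property (T) to the square root of $d\bar m/dm$ in the Koopman representation. We obtain a $\Gamma$-invariant probability measure $m'\ll\nu\times\nu$ with $\|m'-\bar m\|=o(1)$. It has a $\Gamma$-invariant density with respect to the product of its marginals. The truncations of this density are Hilbert--Schmidt intertwiners. By Malcev's theorem, $\Gamma$ has no nontrivial finite dimensional unitary representations. Hence these kernels are invariant in each variable separately, and $m'$ is $\Gamma\times\Gamma$-invariant.

For $1\ne s\in\Gamma$ it follows that $1_A(a_n(s)x)=1_A(y)=1_A(x)$ with $m'$-probability $1-o(1)$. So $\nu(A\triangle a_n(s)^{-1}A)\to0$. But the limit must be $\nu(A\triangle a(s)^{-1}A)=1/2$, a contradiction.
\end{proof}

\end{document}
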